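\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{{\rm E}}
\newcommand{\hv}{\mathbf{h}} \newcommand{\gv}{\mathbf{g}}
\newcommand{\ev}{\mathbf{e}} \newcommand{\cv}{\mathbf{c}}
\newcommand{\uv}{\mathbf{u}} \newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}} \newcommand{\Xv}{\mathbf{X}}
\newcommand{\pv}{\mathbf{p}} \newcommand{\qv}{\mathbf{q}}
\newcommand{\Cs}{{\mathcal C}_s} \newcommand{\Rc}{{\mathcal R}}
\newcommand{\Ps}{{\sf P}} \newcommand{\Qs}{{\sf Q}}
\newcommand{\kb}{\bar{k}}

\title{A Short Proof for the Secrecy Capacity Region of the Multi-Antenna
Gaussian Broadcast Channel with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

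\begin{abstract}
A transmitter with several antennas can send independent messages to two
single-antenna users over a Gaussian broadcast channel while hiding each
message from the other user. Liu and Poor determined the secrecy capacity
region of this channel under a total power constraint. This paper gives a
short, self-contained proof of their theorem. First, achievability is derived
by random binning. Next, the converse is obtained by computing the energy of
two linear combinations of the channel outputs. This gives bounds that are
linear in $2^{R_1}$ and $2^{R_2}$ and require no optimization over input
covariance matrices. The argument also shows that the convex hull in the
theorem is redundant and that, for linearly independent channel vectors, the
region is described by one explicit inequality. Finally, this inequality is
evaluated in two examples.
\end{abstract}

\section{Introduction}

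A wireless signal meant for one user is also heard by the others, so a
transmitter that serves several users may have to protect them from each other.
The information-theoretic study of such questions began with the wiretap
channel of Wyner \cite{Wyner}, and Csisz\'ar and K\"orner \cite{CK} extended it
to broadcast channels that need not be degraded. The Gaussian wiretap channel
was solved for one transmit antenna in \cite{LH}, and for several antennas in,
among other works, \cite{KW,LS}.

In this paper we consider the multi-antenna Gaussian broadcast channel with
confidential messages (MGBC-CM), in which each of two single-antenna users
receives one message and eavesdrops on the other. Liu and Poor \cite{LP} found
its secrecy capacity region, which is the convex hull of a one-parameter family
of rectangles. Their coding scheme combines the double binning of \cite{LMSY}
with dirty-paper coding (DPC) \cite{Costa}. The harder half of their proof is
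the converse. It starts from a Sato-type bound \cite{Sato} that depends on the
input covariance matrix, matches each such matrix with one of the rectangles,
and verifies the match through a series of identities between generalized
eigenvectors.

Later work treated users with several antennas. Liu, Liu, Poor and Shamai
\cite{LLPS} showed that the region is a rectangle under a covariance
constraint, with a converse based on channel enhancement. Khina, Kochman and
Khisti \cite{KKK1,KKK2} gave a shorter derivation of that result through a new
coding scheme that attains the two wiretap capacities at once. To recover the
theorem of \cite{LP} along this route, one needs the converse for the
multi-antenna wiretap channel, and one must then still optimize over all
covariance matrices of a given trace.

Our goal is a proof that needs neither step. The idea is as follows. The
Sato-type argument bounds the energy of any combination $aY_1-bY_2$ of the
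outputs from below, in terms of either rate. We choose two combinations whose
total energy depends on the input \emph{only through its power}. Adding the two
bounds gives
\[
2^{R_1}|\gv^H\uv|^2+2^{R_2}|\hv^H\vv|^2\le\kappa ,
\]
where $\hv$ and $\gv$ are the channel vectors, $(\uv,\vv)$ is any orthonormal
basis of their span, and $\kappa$ is a constant of the channel. The formula for
the product of the roots of a quadratic then shows that the corner of each
rectangle meets one of these bounds with equality. We have not found this outer
bound, or the explicit formula it gives for the region, in earlier work.

The remaining ingredients are known. The correlated-noise argument and the
optimal signals are those of \cite{LP}, and we derive the inner bound of
\cite{LMSY} by the binning method of Yassaee, Aref and Gohari \cite{YAG}. We
prove all of these in the form needed, so that only textbook facts about
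entropy \cite{CT} and matrices are assumed.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states
the result. Achievability is proved in Section~\ref{sec:in} and the converse in
Section~\ref{sec:out}. Section~\ref{sec:ex} contains examples, and
Section~\ref{sec:con} concludes.

\section{System Model and Definitions}\label{sec:model}

\subsection{Channel Model}

The transmitter has $t\ge2$ antennas. When it sends $\Xv_i\in\mathbb C^t$ at
time $i$, the users observe
\begin{equation}
Y_{1,i}=\hv^H\Xv_i+Z_{1,i},\qquad Y_{2,i}=\gv^H\Xv_i+Z_{2,i},\qquad
i=1,\dots,n. \label{eq:ch}
\end{equation}
The vectors $\hv,\gv\in\mathbb C^t$ are arbitrary, fixed and known to all
parties. The noises are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of the
messages and the input. The power constraint is
$\frac1n\sum_i\E\|\Xv_i\|^2\le P$, where $P>0$. Logarithms are to base $2$, and
$\kb=3-k$ denotes the user other than $k$.

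\subsection{Channel Parameters for the MGBC-CM}

For positive definite $A$ and $B$, the eigenvalues of the pencil $(A,B)$ are
the roots $\mu$ of $\det(A-\mu B)=0$. Their product is $\det A/\det B$. The
largest and the smallest are the extreme values of the Rayleigh quotient
$\cv^HA\cv/\cv^HB\cv$, and are attained at the corresponding eigenvectors.

Let $\lambda$ be the largest eigenvalue of the pencil
$(I+P\hv\hv^H,\,I+P\gv\gv^H)$, and let $\ev$ be any unit eigenvector for it.
These are $\lambda_1$ and $\ev_1$ in \cite{LP}. Replacing $(\hv,\gv,\Xv)$ by
$(\sqrt P\hv,\sqrt P\gv,\Xv/\sqrt P)$ changes neither the outputs nor $\lambda$
and $\ev$. Hence, \emph{except in the statement of Theorem~\ref{thm:main}, we
take $P=1$}. Then
\begin{equation}
(\hv\hv^H-\lambda\gv\gv^H)\ev=(\lambda-1)\ev,\qquad\text{and so}\qquad
|\hv^H\ev|^2=\lambda|\gv^H\ev|^2+\lambda-1. \label{eq:e}
\end{equation}
We also define
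\begin{equation}
\kappa=\lambda\|\gv\|^2+\lambda-1\qquad\text{and}\qquad
\Delta=\|\hv\|^2\|\gv\|^2-|\hv^H\gv|^2 . \label{eq:kappa}
\end{equation}

\begin{lemma}\label{lem:par}
We have $\lambda\ge1$. If $\hv$ and $\gv$ are linearly independent, then
$\lambda>1$, $\kappa>\lambda\|\gv\|^2$, $\kappa>\|\hv\|^2$, and
\begin{equation}
\kappa+\frac{|\hv^H\gv|^2}{\kappa}=\Delta+\|\hv\|^2+\|\gv\|^2. \label{eq:quad}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:par}.
\end{IEEEproof}

\subsection{Definitions}

The messages $W_1$ and $W_2$ are independent, and $W_k$ is uniform on
$M_k=\lceil2^{nR_k}\rceil$ values. A code consists of a stochastic encoder
$(W_1,W_2)\mapsto\Xv^n$ that obeys the power constraint and two decoders
$Y_k^n\mapsto\hat W_k$. The pair $(R_1,R_2)$ of nonnegative rates is
\emph{achievable} if for every $\epsilon>0$ some code satisfies
\begin{equation}
\Pr[\hat W_k\ne W_k]\le\epsilon\quad\text{and}\quad
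I(W_k;Y_{\kb}^n)\le n\epsilon,\qquad k=1,2. \label{eq:req}
\end{equation}
The second condition is the equivocation requirement of \cite{LP}. The closure
of the set of achievable pairs is the \emph{secrecy capacity region} $\Cs$.

\section{Main Result: Secrecy Capacity Region for the MGBC-CM}\label{sec:main}

We prove the following theorem, which is \cite[Theorem~1]{LP} with the last
sentence added.

\begin{theorem}\label{thm:main}
For $0\le\alpha\le1$, let
\[
\gamma_1(\alpha)=\frac{1+\alpha P|\hv^H\ev|^2}{1+\alpha P|\gv^H\ev|^2},
\]
let $\gamma_2(\alpha)$ be the largest eigenvalue of the pencil
\begin{equation}
\left(I+\frac{(1-\alpha)P}{1+\alpha P|\gv^H\ev|^2}\,\gv\gv^H,\;
I+\frac{(1-\alpha)P}{1+\alpha P|\hv^H\ev|^2}\,\hv\hv^H\right), \label{eq:pencil}
\end{equation}
and let $\Rc(\alpha)=[0,\log\gamma_1(\alpha)]\times[0,\log\gamma_2(\alpha)]$.
Then $\Cs$ is the convex hull of $\bigcup_{0\le\alpha\le1}\Rc(\alpha)$.
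Moreover, this union is itself convex.
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:in} shows that $\Cs$ contains the union.
Section~\ref{sec:out} shows that $\Cs$ lies in a convex subset of the union.
\end{IEEEproof}

By (\ref{eq:e}), $\gamma_1$ is continuous and nondecreasing, with
$\gamma_1(0)=1$ and $\gamma_1(1)=\lambda$. Also $\gamma_2(1)=1$, and
$\gamma_2(\alpha)\ge1$ for all $\alpha$, as the Rayleigh quotient at a vector
orthogonal to $\hv$ shows.

The proof also gives a description of $\Cs$ without the parameter $\alpha$.

\begin{corollary}\label{cor:one}
Let $\hv$ and $\gv$ be linearly independent, and write $x=2^{R_1}$ and
$y=2^{R_2}$. A nonnegative pair $(R_1,R_2)$ belongs to $\Cs$ if and only if
\begin{equation}
x\|\gv\|^2+y\|\hv\|^2+\sqrt{\bigl(x\|\gv\|^2-y\|\hv\|^2\bigr)^2+4\Delta xy}
\;\le\;2\kappa . \label{eq:one}
\end{equation}
\end{corollary}
\begin{IEEEproof}
See the end of Section~\ref{sec:out}.
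\end{IEEEproof}

\begin{remark}
By Lemma~\ref{lem:par}, $\kappa>|\hv^H\gv|$, so $\kappa$ is the larger solution
of (\ref{eq:quad}). Thus (\ref{eq:one}) is symmetric in the two users and can
be evaluated without finding any eigenvector.
\end{remark}

\section{Secret DPC Scheme and Achievability Proof}\label{sec:in}

We first state the inner bound of \cite{LMSY} in the form that we need, and
then evaluate it for the signals of \cite{LP}.

\subsection{Binning Inner Bound}

\begin{lemma}\label{lem:in}
Let $(V_1,V_2,\Xv)$ be independent of the noises, with $V_k\in\mathbb C$ and
$\E\|\Xv\|^2<1$, and let $Y_1,Y_2$ be the outputs for the input $\Xv$. Suppose
that, for each $k$, either $R_k=0$ or
\begin{equation}
0<R_k<I(V_k;Y_k)-I(V_k;V_{\kb},Y_{\kb}). \label{eq:in}
\end{equation}
Then $(R_1,R_2)$ is achievable.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:in}.
\end{IEEEproof}

\subsection{Achievability Proof of Theorem~\ref{thm:main}}

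Let $U_1,U_2$ be independent $\mathcal{CN}(0,1)$ variables, and let
$\pv,\qv\in\mathbb C^t$ satisfy $\|\pv\|^2+\|\qv\|^2<1$. Following Costa
\cite{Costa}, put
\[
\Xv=\pv U_1+\qv U_2,\qquad V_1=U_1+\beta\,\hv^H\qv\,U_2,\qquad V_2=U_2,\qquad
\beta=\frac{\pv^H\hv}{1+|\hv^H\pv|^2}.
\]
We use the usual orthogonality argument for DPC (see, e.g., \cite{YC}). The
variable $V_1-\beta Y_1=U_1-\beta(\hv^H\pv\,U_1+Z_1)$ is uncorrelated with both
$U_2$ and $\hv^H\pv\,U_1+Z_1$, and so it is independent of $(V_2,Y_1)$. Hence
$V_1\to Y_1\to V_2$ is a Markov chain, which gives
$I(V_1;Y_1)=I(V_1;V_2,Y_1)$ and $I(V_2;V_1,Y_1)=I(V_2;Y_1)$. The two bounds in
(\ref{eq:in}) therefore equal
\begin{align}
I(V_1;Y_1|V_2)-I(V_1;Y_2|V_2)&=\log\frac{1+|\hv^H\pv|^2}{1+|\gv^H\pv|^2},
\label{eq:r1}\\
I(V_2;Y_2)-I(V_2;Y_1)&=\log\left(1+\frac{|\gv^H\qv|^2}{1+|\gv^H\pv|^2}\right)
-\log\left(1+\frac{|\hv^H\qv|^2}{1+|\hv^H\pv|^2}\right). \label{eq:r2}
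\end{align}
Take $\pv=\theta\sqrt\alpha\,\ev$ and $\qv=\theta\sqrt{1-\alpha}\,\cv$, where
$0<\theta<1$ and $\cv$ is a unit eigenvector of (\ref{eq:pencil}) for
$\gamma_2(\alpha)$. As $\theta\to1$, (\ref{eq:r1}) tends to
$\log\gamma_1(\alpha)$. Likewise, (\ref{eq:r2}) tends to the logarithm of the
Rayleigh quotient of (\ref{eq:pencil}) at $\cv$, which is
$\log\gamma_2(\alpha)$. Since $\Cs$ is closed, Lemma~\ref{lem:in} gives
$\Rc(\alpha)\subseteq\Cs$.

\section{Linear Outer Bound and Converse Proof}\label{sec:out}

We first express the Sato-type argument as a lower bound on output energies.
Next, we turn it into an outer bound that is linear in $2^{R_1}$ and $2^{R_2}$.
Finally, we show that this outer bound is tight.

\subsection{Sato-Type Energy Bound}

Each quantity in (\ref{eq:req}) involves only one of the two outputs. We may
therefore take the noise pairs to be i.i.d.\ and jointly circularly symmetric
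Gaussian, with any correlation $\rho=\E[Z_1Z_2^*]$, without affecting
(\ref{eq:req}). For $0<\epsilon\le1/2$, put
\[
r_k=(1-\epsilon)R_k-\epsilon-H_b(\epsilon),
\]
where $H_b$ is the binary entropy function. Note that $r_k\to R_k$ as
$\epsilon\to0$. By Fano's inequality, a code that satisfies (\ref{eq:req}) has
\begin{equation}
nr_k\le I(W_k;Y_k^n)-I(W_k;Y_{\kb}^n). \label{eq:fano}
\end{equation}

\begin{lemma}\label{lem:sato}
If a code satisfies (\ref{eq:req}) and $|\rho|<1$, then for all
$a,b\in\mathbb C$,
\[
\tfrac1n\E\|aY_1^n-bY_2^n\|^2\ge(1-|\rho|^2)
\max\bigl\{2^{r_1}|a|^2,\;2^{r_2}|b|^2\bigr\}.
\]
\end{lemma}
\begin{IEEEproof}
By symmetry and scaling, it suffices to prove the first bound for $a=1$. From
(\ref{eq:fano}) and data processing,
\begin{align*}
nr_1&\le I(W_1;Y_1^n|Y_2^n)\le I(\Xv^n;Y_1^n|Y_2^n)
=h(Y_1^n|Y_2^n)-h(Z_1^n|Z_2^n)\\
&\le h(Y_1^n-bY_2^n)-n\log\bigl[\pi e(1-|\rho|^2)\bigr]
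\le n\log\frac{\E\|Y_1^n-bY_2^n\|^2}{n(1-|\rho|^2)} .
\end{align*}
The last step holds because the white Gaussian law has the largest entropy for
a given energy.
\end{IEEEproof}

\subsection{Linear Outer Bound for the MGBC-CM}

If $\hv$ and $\gv$ are linearly dependent, the channel is a scalar wiretap
channel, and Appendix~\ref{app:dep} shows that $\Cs$ lies in $\Rc(0)$ or in
$\Rc(1)$. In the rest of this section they are linearly independent.

We may then assume that $t=2$. Indeed, projecting the input onto the span of
$\hv$ and $\gv$ preserves the outputs and does not increase the power. The span
contains $\ev$, by (\ref{eq:e}) and $\lambda>1$. Finally, the pencil
(\ref{eq:pencil}) is $(I,I)$ on the orthogonal complement and has an eigenvalue
of at least $1$ on the span, so restricting it leaves $\gamma_2(\alpha)$
unchanged.

\begin{theorem}\label{thm:out}
Let $\Rc_{\rm O}$ be the set of nonnegative pairs $(R_1,R_2)$ such that
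\begin{equation}
2^{R_1}|\gv^H\uv|^2+2^{R_2}|\hv^H\vv|^2\le\kappa \label{eq:lin}
\end{equation}
for every orthonormal basis $(\uv,\vv)$ of $\mathbb C^2$. Then $\Rc_{\rm O}$ is
closed and convex, and $\Cs\subseteq\Rc_{\rm O}$.
\end{theorem}
\begin{IEEEproof}
The first claim holds because the left side of (\ref{eq:lin}) is continuous and
convex in $(R_1,R_2)$. For the second, take a code that satisfies
(\ref{eq:req}), and choose $\rho=\hv^H\gv/\kappa$. Then $|\rho|<1$ by
Lemma~\ref{lem:par}. For $\wv\in\{\uv,\vv\}$, consider at each time the
combination
\begin{align*}
T_\wv&=(\gv^H\wv)Y_1-(\hv^H\wv)Y_2\\
&=\det\bigl([\hv\;\gv]^H\bigr)\det[\Xv\;\wv]+(\gv^H\wv)Z_1-(\hv^H\wv)Z_2 .
\end{align*}
We have $|\det[\hv\;\gv]|^2=\Delta$ and
$|\det[\Xv\;\uv]|^2+|\det[\Xv\;\vv]|^2=\|\Xv\|^2$. Hence the signal terms of
$T_\uv$ and $T_\vv$ have total energy $\Delta\,\E\|\Xv\|^2$. Since
$\uv\uv^H+\vv\vv^H=I$, the noise terms have total energy
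\[
\|\gv\|^2+\|\hv\|^2-2\,{\rm Re}(\rho\,\gv^H\hv)
=\|\gv\|^2+\|\hv\|^2-2\kappa|\rho|^2 .
\]
The power constraint and (\ref{eq:quad}) now give
\begin{equation}
\tfrac1n\E\|T_\uv^n\|^2+\tfrac1n\E\|T_\vv^n\|^2
\le\Delta+\|\gv\|^2+\|\hv\|^2-2\kappa|\rho|^2=\kappa(1-|\rho|^2).
\label{eq:energy}
\end{equation}
By Lemma~\ref{lem:sato}, the two terms on the left are at least
$(1-|\rho|^2)2^{r_1}|\gv^H\uv|^2$ and $(1-|\rho|^2)2^{r_2}|\hv^H\vv|^2$,
respectively. Dividing by $1-|\rho|^2$ and letting $\epsilon\to0$ proves
(\ref{eq:lin}).
\end{IEEEproof}

\begin{remark}
Up to complex conjugation, $\rho$ is the correlation chosen in \cite{LP}. The
difference is that (\ref{eq:energy}) holds for all inputs at once, so no input
covariance matrix has to be matched with a value of $\alpha$.
\end{remark}

\subsection{Converse Proof of Theorem~\ref{thm:main}}

It remains to show that $\Rc_{\rm O}\subseteq\bigcup_\alpha\Rc(\alpha)$.

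\subsubsection{Each corner meets a bound with equality}
We claim that for every $\alpha$ there is an orthonormal basis $(\uv,\vv)$ with
\begin{equation}
\gamma_1(\alpha)|\gv^H\uv|^2+\gamma_2(\alpha)|\hv^H\vv|^2=\kappa. \label{eq:tight}
\end{equation}
For $\alpha=1$, take $\vv=\ev$. The left side is then
$\lambda(\|\gv\|^2-|\gv^H\ev|^2)+|\hv^H\ev|^2$, which equals $\kappa$ by
(\ref{eq:e}).

For $\alpha<1$, write $x=\gamma_1(\alpha)$, $y=\gamma_2(\alpha)$ and
$s=(1-\alpha)/(1+\alpha|\gv^H\ev|^2)>0$. The pencil (\ref{eq:pencil}) is
$(A,B)$ with $A=I+s\gv\gv^H$ and $B=I+(s/x)\hv\hv^H$. From (\ref{eq:e}) we get
$\lambda-x=s(\lambda-1)$, and hence
\[
\lambda A-xB=s\bigl[\lambda(I+\gv\gv^H)-(I+\hv\hv^H)\bigr].
\]
By the definition of $\lambda$, this matrix is positive semidefinite and
singular. So the smaller eigenvalue of $(A,B)$ is $x/\lambda$, as was also
observed in \cite{LP}. The larger is $y$, and their product is $\det A/\det B$.
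This says that $y(x+s\|\hv\|^2)=\lambda(1+s\|\gv\|^2)$. Subtracting $x$ and
using $\lambda-x=s(\lambda-1)$ again, we obtain
\begin{equation}
x(y-1)=s\bigl(\kappa-y\|\hv\|^2\bigr). \label{eq:vieta}
\end{equation}
Let $\uv$ be a unit eigenvector for $y$, and let $\vv$ be a unit vector
orthogonal to it. The equation $\uv^HA\uv=y\,\uv^HB\uv$ reads
\[
x(y-1)=s\bigl(x|\gv^H\uv|^2-y|\hv^H\uv|^2\bigr).
\]
Comparing this with (\ref{eq:vieta}) gives (\ref{eq:tight}), because
$\|\hv\|^2-|\hv^H\uv|^2=|\hv^H\vv|^2$.

\subsubsection{The rectangles cover the outer bound}
Let $(R_1,R_2)\in\Rc_{\rm O}$. For any $\alpha$ and its basis $(\uv,\vv)$,
subtracting (\ref{eq:tight}) from (\ref{eq:lin}) gives
\begin{equation}
\bigl[2^{R_1}-\gamma_1(\alpha)\bigr]|\gv^H\uv|^2
+\bigl[2^{R_2}-\gamma_2(\alpha)\bigr]|\hv^H\vv|^2\le0. \label{eq:diff}
\end{equation}
First take $\alpha=1$. The second term is nonnegative, and $\gv^H\uv\ne0$ by
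(\ref{eq:tight}) and $\kappa>\|\hv\|^2$. Hence $1\le2^{R_1}\le\lambda$, and we
can choose $\alpha$ with $\gamma_1(\alpha)=2^{R_1}$. For this $\alpha$, the
first term of (\ref{eq:diff}) vanishes, and $\hv^H\vv\ne0$ by (\ref{eq:tight})
and $\kappa>\lambda\|\gv\|^2$. Hence $2^{R_2}\le\gamma_2(\alpha)$, that is,
$(R_1,R_2)\in\Rc(\alpha)$. Altogether,
\[
\bigcup_{0\le\alpha\le1}\Rc(\alpha)\subseteq\Cs\subseteq\Rc_{\rm O}
\subseteq\bigcup_{0\le\alpha\le1}\Rc(\alpha).
\]
Since $\Rc_{\rm O}$ is convex, Theorem~\ref{thm:main} follows.

For Corollary~\ref{cor:one}, put $x=2^{R_1}$ and $y=2^{R_2}$. The left side of
(\ref{eq:lin}) is $y\|\hv\|^2+\uv^H(x\gv\gv^H-y\hv\hv^H)\uv$. The matrix in
parentheses has trace $x\|\gv\|^2-y\|\hv\|^2$ and determinant $-\Delta xy$.
Maximizing over unit vectors $\uv$ gives half the left side of (\ref{eq:one}).

\section{Numerical Examples}\label{sec:ex}

\begin{example}
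Let $\hv$ and $\gv$ be nonzero and orthogonal. Then
$\Delta=\|\hv\|^2\|\gv\|^2$ and $\kappa=\Delta+\|\hv\|^2+\|\gv\|^2$, so
(\ref{eq:one}) becomes
\[
\frac{2^{R_1}-1}{\|\hv\|^2}+\frac{2^{R_2}-1}{\|\gv\|^2}\le1 .
\]
As expected, this is the region of two separate Gaussian channels that share
one unit of power.
\end{example}

\begin{example}
One of the channels in \cite{LP} has vectors $[1.414,\,1.414]^T$ and
$[0.4,\,1.959]^T$ and power $10$. After scaling to $P=1$, we have
$\|\hv\|^2\approx39.99$, $\|\gv\|^2\approx39.98$ and $\Delta\approx485.9$. Then
$\kappa\approx563.9$ and $\lambda\approx13.79$. Setting $x=y$ in (\ref{eq:one})
gives $x\le9.09$, approximately. Thus the two users can each receive about
$3.18$ confidential bits per complex channel use, while user~1 alone could
receive $\log\lambda\approx3.79$.
\end{example}

\section{Conclusion}\label{sec:con}

We have given a self-contained proof of the Liu--Poor theorem for all channel
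vectors and any number $t\ge2$ of transmit antennas. Its converse consists of
one entropy bound, one energy computation and one identity for a $2\times2$
pencil. It also shows that time sharing is unnecessary and that, when the
channel vectors are linearly independent, the whole region is given by
(\ref{eq:one}).

\appendices

\section{Proof of Lemma~\ref{lem:par}}\label{app:par}

The Rayleigh quotient at a unit vector $\cv$ orthogonal to $\gv$ gives
$\lambda\ge1+|\hv^H\cv|^2\ge1$. If $\hv$ and $\gv$ are linearly independent, we
can choose $\cv$ with $\hv^H\cv\ne0$. Then $\lambda>1$, and so
$\kappa>\lambda\|\gv\|^2$.

On the span of $\hv$ and $\gv$, the matrix $\lambda\gv\gv^H-\hv\hv^H$ has trace
$\lambda\|\gv\|^2-\|\hv\|^2$ and determinant $-\lambda\Delta$. By (\ref{eq:e}),
one of its two eigenvalues there is $1-\lambda$, so the other is
$\kappa-\|\hv\|^2$. Therefore
\[
(\lambda-1)(\kappa-\|\hv\|^2)=\lambda\Delta>0,
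\]
which shows that $\kappa>\|\hv\|^2$. Multiplying by $1+\|\gv\|^2$ gives
$(\kappa-\|\gv\|^2)(\kappa-\|\hv\|^2)=(\kappa+1)\Delta$, and expanding this
gives (\ref{eq:quad}).

\section{Proof of Lemma~\ref{lem:in}}\label{app:in}

We follow the method of \cite{YAG}: we extract the messages from an i.i.d.\
source, and then run the extraction backwards to get an encoder. Two laws are
called \emph{close} if their total variation distance tends to zero as
$n\to\infty$.

The quantity $I(V_k;Y_k)$ is the supremum of its values over finite
quantizations of $V_k$ \cite[Ch.~8]{CT}, and quantizing $V_1$ and $V_2$ cannot
increase $I(V_k;V_{\kb},Y_{\kb})$. We may thus assume that $V_1$ and $V_2$ take
finitely many values. With $S_k=(V_{\kb},Y_{\kb})$, condition (\ref{eq:in})
becomes $0<R_k<H(V_k|S_k)-H(V_k|Y_k)$. Let $\Ps$ be the law of $n$ independent
copies of $(V_1,V_2,\Xv,Y_1,Y_2)$.

\subsubsection*{Step 1 (binning)}
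For each $k$ there is a label $L_k=(W_k,F_k)$, which is a function of $V_k^n$,
with $W_k\in\{1,\dots,M_k\}$ and $F_k$ in a finite set, such that under $\Ps$:
\begin{enumerate}
\item[(a)] $W_k$ can be recovered from $(Y_k^n,F_k)$ with error probability
$o(1)$;
\item[(b)] the law of $(L_k,S_k^n)$ is close to the one in which $L_k$ is
uniform and independent of $S_k^n$.
\end{enumerate}
These are the standard arguments for Slepian--Wolf coding \cite{SW} and privacy
amplification \cite{BBCM}. If $R_k=0$, a constant label works. Otherwise, drop
the index $k$ and choose $R'$ and $\eta>0$ with
\[
H(V|Y)<R'-\eta\qquad\text{and}\qquad R+R'+\eta<H(V|S).
\]
Let $F$ range over $\lceil2^{nR'}\rceil$ values, so that there are
$N\le4\cdot2^{n(R+R')}$ labels in all. Give each sequence $v^n$ an independent
uniform label.

For (a), the decoder lists the sequences with $p(v^n|Y^n)\ge2^{-n(R'-\eta)}$
and looks for one with the observed value of $F$. By the law of large numbers,
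the list contains $V^n$ with probability $1-o(1)$. It has at most
$2^{n(R'-\eta)}$ members, so a wrong member has the same value of $F$ with
probability at most $2^{-n\eta}$.

For (b), fix $s^n$ and call $v^n$ \emph{light} if
$p(v^n|s^n)\le\tau=2^{-n(R+R'+\eta)}$. Let $m(s^n)$ be the conditional
probability of the sequences that are not light. The law of large numbers gives
$\E\,m(S^n)=o(1)$. The total light mass that receives a given label has mean
$(1-m(s^n))/N$ and variance at most $\tau/N$. Averaging over the labeling and
using the Cauchy--Schwarz inequality, we get
\[
\E\sum_{l}\Bigl|\Ps(L=l\,|\,s^n)-\frac1N\Bigr|
\le\sqrt{N\tau}+2m(s^n)\le2\cdot2^{-n\eta/2}+2m(s^n).
\]
So the error probability in (a) plus the distance in (b) is $o(1)$ on average,
and hence for some labeling. We fix such a labeling for each $k$.

\subsubsection*{Step 2 (reversal)}
Since $L_2$ is a function of $S_1^n$, property (b) for $k=1$ and $k=2$ shows
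that the law of $(L_1,L_2)$ is close to uniform. Define a new law $\Qs$ as
follows. Draw $(L_1,L_2)$ exactly uniformly. Draw $\Xv^n$ from its conditional
law under $\Ps$ given $(L_1,L_2)$, or set it to zero if this pair of labels has
probability zero under $\Ps$. Replace $\Xv^n$ by zero if its energy exceeds
$n$, and send the result over the channel.

Under $\Ps$, the labels and the outputs are conditionally independent given
$\Xv^n$, and the energy exceeds $n$ with probability $o(1)$ because
$\E\|\Xv\|^2<1$. Hence the laws of $(L_1,L_2,Y_1^n,Y_2^n)$ under $\Ps$ and
$\Qs$ are close. In particular, (a) holds under $\Qs$.

Put $F=(F_1,F_2)$. By (b), the law of $(W_k,F,Y_{\kb}^n)$ under $\Qs$ is close
to the product of the uniform law of $W_k$ and the law of $(F,Y_{\kb}^n)$. So
we can couple $W_k$ with a uniform $W_k'$ that is independent of
$(F,Y_{\kb}^n)$, in such a way that $\Pr[W_k\ne W_k']=o(1)$. Fano's inequality
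then gives
\[
\log M_k=H(W_k'|F,Y_{\kb}^n)\le H(W_k|F,Y_{\kb}^n)+H(W_k'|W_k)
\le H(W_k|F,Y_{\kb}^n)+o(n).
\]
That is, $I(W_k;Y_{\kb}^n|F)=o(n)$ under $\Qs$.

\subsubsection*{Step 3 (fixing $F$)}
Under $\Qs$, the messages are independent and uniform given any value of $F$,
and the energy never exceeds $n$. So each value of $F$ defines a code. The sum
of the two error probabilities and the two leakages
$\frac1nI(W_k;Y_{\kb}^n)$ of this code is $o(1)$ on average over $F$. For large
$n$, some value of $F$ therefore satisfies (\ref{eq:req}).

\section{Converse for Linearly Dependent Channel Vectors}\label{app:dep}

This is the scalar problem of \cite{LH}, and it also follows from
Lemma~\ref{lem:sato}. Suppose first that $\gv=\rho\hv$ with $|\rho|\le1$, and
use this $\rho$ as the noise correlation. Then $Y_2=\rho^*Y_1+Z$, where
$Z\sim\mathcal{CN}(0,1-|\rho|^2)$ is independent of the messages and of $Y_1$.
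Data processing and (\ref{eq:fano}) give $r_2\le0$, so $R_2=0$. If
$\|\gv\|=\|\hv\|$, then $R_1=0$ as well, by symmetry.

Otherwise $|\rho|<1$. Take $a=1+\|\gv\|^2$ and $b=\rho\sigma$, where
$\sigma=1+\|\hv\|^2$. Then $aY_1-bY_2=(1-|\rho|^2)Y_1-bZ$. Since
$\frac1n\E\|Y_1^n\|^2\le\sigma$,
\[
\tfrac1n\E\|aY_1^n-bY_2^n\|^2
\le(1-|\rho|^2)^2\sigma+|\rho|^2\sigma^2(1-|\rho|^2)=(1-|\rho|^2)\,\sigma a .
\]
Lemma~\ref{lem:sato} with $\epsilon\to0$ gives $2^{R_1}\le\sigma/a$. This ratio
is the Rayleigh quotient of $(I+\hv\hv^H,I+\gv\gv^H)$ at $\hv$, so it is at
most $\lambda$. Thus $\Cs\subseteq[0,\log\lambda]\times\{0\}=\Rc(1)$.

If instead $\|\gv\|>\|\hv\|$, we exchange the users. This replaces $\lambda$ by
$\gamma_2(0)$ and gives
$\Cs\subseteq\{0\}\times[0,\log\gamma_2(0)]=\Rc(0)$. In both cases $\Cs$ lies
in a convex subset of $\bigcup_\alpha\Rc(\alpha)$, as required.

\end{document}
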